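\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Free pairs of Bass cyclic and bicyclic units: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite non-abelian group of order prime to $6$. Gon\c{c}alves and del R\'{\i}o proved that $\Z G$
contains a Bass cyclic unit $u$ and a bicyclic unit $\beta$ such that $\GEN{u,\beta^t}$ is free of rank two for all
large $t$. We give a short elementary proof, which also shows that the units can be chosen so that this holds for
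every $t\ge 1$.
\end{abstract}

\section{Introduction}

Two elements of a group form a {\em free pair} if they freely generate a free group of rank two. Throughout, $G$ is a
finite group. By a theorem of Hartley and Pickel \cite{HP}, the unit group of the integral group ring $\Z G$ contains
free pairs unless $G$ is abelian or a Hamiltonian $2$-group. Explicit pairs came later. Marciniak and Sehgal \cite{MS}
built them from two bicyclic units, Ferraz \cite{F} and Gon\c{c}alves and Passman \cite{GP} from Bass cyclic units, and
Gon\c{c}alves and del R\'{\i}o \cite{GR} from one unit of each kind. This note is about the last construction.

For $g\in G$ let $\widehat{g}$ be the sum of the elements of $\GEN{g}$. The {\em bicyclic units} come in two
{\em types},
$$\beta_{a,x}=1+(1-x)a\widehat{x} \quad\mbox{and}\quad \gamma_{a,x}=1+\widehat{x}a(1-x) \qquad (a,x\in G).$$
The {\em Bass cyclic units} are
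$$u_{k,m}(a)=(1+a+\dots+a^{k-1})^m+\frac{1-k^m}{d}\,\widehat{a},$$
where $a\in G$ has order $d$, and $k,m\ge 1$ satisfy $\gcd(k,d)=1$ and $\phi(d)\mid m$. The anti-automorphism $*$ of
$\Z G$ that inverts the elements of $G$ preserves free pairs, and
\begin{equation}\label{Star}
(\gamma_{a\inv,x\inv})^*=\beta_{a,x}, \qquad u_{k,m}(a\inv)^*=u_{k,m}(a).
\end{equation}

Our aim is a short proof of the following result. For sufficiently large $t$ it is the main theorem of Gon\c{c}alves
and del R\'{\i}o \cite[Theorem 1.3]{GR}.

\begin{theorem}\label{Main}
Let $G$ be a finite non-abelian group whose order is prime to $6$. There are a Bass cyclic unit $u$ and a bicyclic
unit $\beta$ in $\Z G$ for which $(u,\beta^t)$ is a free pair for every integer $t\ge 1$.
\end{theorem}

We deduce it from an explicit statement.

\begin{theorem}\label{Explicit}
Let $p\ge 5$ be a prime, $A$ an abelian $p$-subgroup of $G$, and $x\in N_G(A)$ an element of odd order. Let $a\in A$
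have order $d$, and suppose that $a$ does not normalize $\GEN{x}$. Then $(u_{2,m}(a),\beta_{a,x})$ and
$(u_{2,m}(a),\gamma_{a,x})$ are free pairs for every sufficiently large multiple $m$ of $d\phi(d)$.
\end{theorem}

The proof in \cite{GR} lifts units from quotient groups and applies the Miller--Moreno classification, which leaves
three families of groups. It analyses an irreducible representation of each family. It then verifies the hypotheses of
a freeness criterion from \cite{GP}, using a lemma of \cite{GP} on absolute values of cyclotomic units and a
computation of Galois traces. The later papers \cite{GR2,GGR} look for a partner of a prescribed Bass cyclic unit, and
their conclusions also involve powers of both units. As far as we know, the case $t=1$ of Theorem~\ref{Main} is new.

We keep several ideas of \cite{GR}: the shape of the two units, an induced representation in which the bicyclic unit
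is a transvection, the choice of $m$ divisible by $d$, and the passage to a quotient by eigenvectors that the
transvection fixes. The savings come from two choices. First, we take $k=2$, so that the eigenvalues of the Bass cyclic
unit record exactly the real parts of the eigenvalues of $a$. Second, we work in the subspace spanned by the
eigencomponents of the direction of the transvection, where all eigenvalues are simple. It is then enough that one
coefficient be non-zero, and this is seen by looking at the largest real part. None of the tools listed in the previous
paragraph is needed, and the representation need not be irreducible.

Section~\ref{SecMain} contains the whole proof. It quotes only two textbook theorems, of Burnside and of Dedekind.
Section~\ref{SecBic} is independent of it and gives short proofs of the other two theorems stated in the introduction
of \cite{GR}. We close with an example and a question.

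\section{Proof of Theorems~\ref{Main} and~\ref{Explicit}}\label{SecMain}

We begin with two lemmas. The first uses Burnside's theorem that a Sylow subgroup $P$ with $N_G(P)=C_G(P)$ has a normal
complement \cite[10.1.8]{R}, and Dedekind's theorem that a group of odd order whose cyclic subgroups are all normal is
abelian \cite[5.3.7]{R}.

\begin{lemma}\label{Group}
A non-abelian group $G$ of odd order has an abelian subgroup $A$ of prime power order and an element $x\in N_G(A)$ such
that $A$ does not normalize $\GEN{x}$.
\end{lemma}

\begin{proof}
Suppose that $G$ has a non-abelian subgroup of prime power order, and let $P$ be a minimal one. By Dedekind's theorem
there are $a,x\in P$ such that $a$ does not normalize $\GEN{x}$. Take for $A$ a maximal subgroup of $P$ containing $a$.
It is abelian and normal in $P$.

Otherwise the Sylow subgroups are abelian. They cannot all have normal complements, for then $G$ would embed in their
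direct product. By Burnside's theorem there are a Sylow $p$-subgroup $A$ and an element $x\in N_G(A)\setminus C_G(A)$.
The $p$-part of $x$ lies in $A$, so we may replace $x$ by its $p'$-part. If $A$ normalized $\GEN{x}$, we would get
$[A,x]\subseteq A\cap\GEN{x}=1$, which is false.
\end{proof}

The second lemma is an instance of Klein's ping-pong argument, in the manner of \cite{T,GP}.

\begin{lemma}\label{PingPong}
Let $r\ge 2$ and $S=\diag(\lambda_1,\dots,\lambda_r)$, where the $\lambda_j$ are distinct positive real numbers. Let
$N$ be the complex $r\times r$ matrix with every row equal to $(c_1,\dots,c_r)$. Suppose that $\sum_j c_j=0$, and that
$c_j\ne 0$ and $1+kc_j\ne 0$ for all $j$ and all $k\in\Z$. Then $(S^s,1+N)$ is a free pair for all sufficiently large
$s$.
\end{lemma}

\begin{proof}
Put $T=1+N$. Since $N^2=0$, we have $T^k=1+kN$. So for $k\ne 0$ the entries of $k\inv T^k$ are the numbers $c_j$ and
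$c_j+1/k$. These are non-zero and have non-zero limits as $|k|\to\infty$. Hence their moduli lie in an interval
$[\delta,M\delta]$, with $\delta>0$ and $M\ge 1$ independent of $k$. Consider the disjoint non-empty sets
\begin{align*}
P&=\{y\in\C^r\setminus\{0\} : |y_i|\le 2M|y_j| \mbox{ for all } i,j\},\\
Q&=\{y\in\C^r\setminus\{0\} : 3M\textstyle\sum_{i\ne j}|y_i|\le |y_j| \mbox{ for some } j\}.
\end{align*}

Let $k\ne 0$ and $y\in Q$, with $j$ as in the definition of $Q$. By the triangle inequality, every coordinate of
$k\inv T^ky$ has modulus between $\frac23\delta|y_j|$ and $\frac43M\delta|y_j|$. Thus $T^kQ\subseteq P$.

Let $n\ne 0$ and $y\in P$, and choose $j$ with $\lambda_j^n$ maximal. If $\theta$ is the largest quotient of two
eigenvalues of $S$ that is less than $1$, then
$$\sum_{i\ne j}|\lambda_i^ny_i|\le 2Mr\,\theta^{|n|}\,|\lambda_j^ny_j|.$$
Thus, once $6M^2r\theta^s\le 1$, we have $S^nP\subseteq Q$ whenever $|n|\ge s$.

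After conjugation by a large power of $S^s$, a non-trivial reduced word in $S^s$ and $T$ begins and ends with a
non-zero power of $S^s$. It then maps $P$ into $Q$, so it is not the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Explicit}]
The hypotheses also hold for $a\inv$ and $x\inv$, so by (\ref{Star}) it suffices to treat $\gamma_{a,x}=1+\tau$, where
$\tau=\widehat{x}a(1-x)$. We may assume that $G=A\GEN{x}$. Put $B=A\cap\GEN{x}$, and write $a^g=g\inv ag$.

\begin{quote}
{\em Claim 1. Some linear character $\chi$ of $A$ is trivial on $B$ and satisfies $\re\chi(a)\ne\re\chi(a^x)$.}
\end{quote}

The element $x$ acts on $A/B$ by conjugation. It does not fix $aB$, because $a\inv x\inv ax\in B$ would imply that $a$
normalizes $\GEN{x}$. It does not invert $aB$ either, because then $x^2$ would fix $aB$, and $x\in\GEN{x^2}$. Hence
$a+a\inv$ and $a^x+(a^x)\inv$ have different images in $\C[A/B]$, and some character of the abelian group $A/B$
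separates them. This gives Claim 1.

\medskip

Let $V$ be the $\C G$-module induced from $\chi$, and let $n=[G:A]$. Since $x^n\in B$, the vectors $e_i=x^i\otimes 1$
depend only on $i\in\Z/n\Z$. They form a basis of $V$, and
$$xe_i=e_{i+1},\qquad ae_i=\zeta_ie_i,\qquad\mbox{where } \zeta_i=\chi(a^{x^i}).$$
With $w=\sum_ie_i$ we have $\widehat{x}e_i=|B|w$, and so $\tau e_i=|B|(\zeta_i-\zeta_{i+1})w$.

Partition $\Z/n\Z$ into classes $I_1,\dots,I_l$ according to the value of $\re\zeta_i$, with the largest value taken on
$I_1$. By Claim 1, $l\ge 2$. Put $w_j=\sum_{i\in I_j}e_i$. Then
\begin{equation}\label{Tau}
\tau w_j=c_j(w_1+\dots+w_l),\qquad\mbox{where } c_j=|B|\sum_{i\in I_j}(\zeta_i-\zeta_{i+1}).
\end{equation}

\begin{quote}
{\em Claim 2. We have $\sum_jc_j=0$, $c_1\ne 0$, and $1+kc_j\ne 0$ for all $j$ and all $k\in\Z$.}
\end{quote}

The sum of the $c_j$ telescopes. For $i\in I_1$ we have $\re(\zeta_i-\zeta_{i+1})\ge 0$, with strict inequality if
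$i+1\notin I_1$. Such an $i$ exists because $l\ge 2$, so $\re c_1>0$. Finally, the $\zeta_i$ are powers of a primitive
$d$-th root of unity $\xi$. As $d>1$ is a power of $p$, the $d$-th cyclotomic polynomial takes the value $p$ at $1$.
Hence $\xi\mapsto 1$ defines a ring homomorphism $\Z[\xi]\to\Z/p\Z$, and it sends $1+kc_j$ to $1$. This gives Claim 2.

\begin{quote}
{\em Claim 3. Let $u=u_{2,d\phi(d)}(a)$. Then $u^s=u_{2,sd\phi(d)}(a)$ for $s\ge 1$, and $uw_j=\lambda_jw_j$ for
distinct positive real numbers $\lambda_1,\dots,\lambda_l$.}
\end{quote}

Let $m$ be a multiple of $d\phi(d)$, and hence of $2d$, and let $\zeta^d=1$. The substitution $a\mapsto\zeta$ sends
$u_{2,m}(a)$ to $1$ if $\zeta=1$. Otherwise it sends $u_{2,m}(a)$ to
$$(1+\zeta)^m=\zeta^{m/2}(2+\zeta+\zeta\inv)^{m/2}=(2+2\re\zeta)^{m/2}.$$
These substitutions separate the elements of $\Z\GEN{a}$, so the formula for $u^s$ follows. Moreover $2+2\re\zeta$ is
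positive and different from $1$, because $\zeta$ does not have order $2$ or $3$. So the eigenvalue of $u$ on $e_i$ is a
positive and injective function of $\re\zeta_i$. This gives Claim 3.

\medskip

Let $W$ be the span of all the $w_j$, and $W_0$ the span of those with $c_j=0$. By (\ref{Tau}) and Claim 3, both
subspaces are invariant under $u$ and $\tau$. The $w_j$ with $c_j\ne 0$ give a basis of $W/W_0$, and by Claim 2 there
are at least two of them. In this basis the matrices $S$ of $u$ and $N$ of $\tau$ satisfy the hypotheses of
Lemma~\ref{PingPong}. Hence for large $s$ the units $u^s=u_{2,sd\phi(d)}(a)$ and $1+\tau$ act on $W/W_0$ as a free
pair, and so they form a free pair themselves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Take $A$ and $x$ from Lemma~\ref{Group}, and $a\in A$ not normalizing $\GEN{x}$. Since $|G|$ is prime to $6$,
Theorem~\ref{Explicit} provides a free pair $(u,\beta)=(u_{2,m}(a),\beta_{a,x})$. For $t\ge 1$, a non-trivial reduced
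word in $u$ and $\beta^t$ is a non-trivial reduced word in $u$ and $\beta$. So $(u,\beta^t)$ is a free pair.
\end{proof}

\section{Bicyclic units}\label{SecBic}

This section is not needed for Theorem~\ref{Main}. Let $F$ be the free group of rank two. For $\omega\in F$ let
$M_\omega(z)\in{\rm SL}_2(\Z[z])$ be the value of $\omega$ at $(1+E_{12},1+zE_{21})$, where the $E_{ij}$ are the matrix
units. A complex number $\lambda$ is {\em free} if $M_\omega(\lambda)\ne 1$ for all $\omega\ne 1$. Clearly $0$ is not
free. Sanov's theorem \cite{Sv}, in the form used in \cite{GR}, says that $\lambda$ is free if $|\lambda|\ge 4$. By the
{\em eigenvalues} of an element algebraic over $\Q$ we mean the complex roots of its minimal polynomial.

The proofs of the next result in \cite{GR,J} pass through the Jacobson radical and the Wedderburn decomposition. We
avoid both by applying the devices of \cite[Lemmas 2.1 and 2.2]{GR} directly to polynomials.

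\begin{theorem}[{\cite[Theorem 1.1]{GR}}]\label{Criterion}
Let $R$ be a ring with torsion-free additive group, and let $a,b\in R$ satisfy $a^2=b^2=0$. The pair $(1+a,1+b)$ is
free exactly when $ab$ is transcendental over $\Q$, or is algebraic with a free eigenvalue.
\end{theorem}

\begin{proof}
Only alternating monomials in $a$ and $b$ can be non-zero. So for $\omega\in F$ there are $f_1,\dots,f_4\in\Z[z]$,
depending only on $\omega$, with
\begin{equation}\label{Word}
\omega(1+a,1+b)-1=f_1(ab)ab+f_2(ab)a+bf_3(ab)+bf_4(ab)a.
\end{equation}
The special case $a=E_{12}$, $b=zE_{21}$ reads
\begin{equation}\label{Matrix}
M_\omega(z)-1=\begin{pmatrix} zf_1&f_2\\ zf_3&zf_4\end{pmatrix}.
\end{equation}

Suppose that $\omega(1+a,1+b)=1$. Multiplying (\ref{Word}) on the left by $ab$ or $a$, and on the right by $ab$ or $b$,
isolates each of the four terms and gives $(ab)^3f_i(ab)=0$ for all $i$. If $ab$ is transcendental, then all $f_i$
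vanish, so $M_\omega(4)=1$. If $ab$ has a free eigenvalue $\lambda$, then all $f_i(\lambda)$ vanish, so
$M_\omega(\lambda)=1$. In both cases $\omega=1$.

Now suppose that $ab$ has a minimal polynomial $\mu$ with no free root. For $h\in\C[z]$ let $F(h)$ be the normal
subgroup of those $\omega$ with $M_\omega\equiv 1 \pmod h$. Then $F(z-\lambda)\ne 1$ for each root $\lambda$ of $z\mu$.
Also $[F(h),F(h')]\subseteq F(hh')$, since matrices $1+hU$ and $1+h'U'$ commute modulo $hh'$. Two non-trivial normal
subgroups of $F$ never centralize each other, as they are non-cyclic while centralizers of non-trivial elements are
cyclic. Induction on the number of linear factors therefore gives some $\omega\ne 1$ in $F(z\mu)$. By (\ref{Matrix}),
$\mu$ divides each of the corresponding $f_i$. By (\ref{Word}), $\omega(1+a,1+b)=1$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.2]{GR}}]
Every bicyclic unit $\alpha\ne 1$ of $\Z G$ forms a free pair with some bicyclic unit of each of the two types.
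\end{theorem}

\begin{proof}
We use the partners found in \cite{MS,GR} and a form of Salwa's trace argument \cite{S}. By (\ref{Star}) we may assume
that $\alpha=\beta_{x,h}=1+a$. As $\alpha\ne 1$, $x$ does not normalize $\GEN{h}$. Let $d\ge 2$ be the order of $h$,
and let $T(y)$ be the coefficient of $1$ in $y\in\Z G$. For $b=\gamma_{x\inv,h}-1$ we have
$$T(ab)=T(ba)=d\,T\bigl(\widehat{h}(1-x\inv hx)^2\bigr)\ge d,$$
because $x\inv hx\notin\GEN{h}$. For $b=\beta_{x\inv,k}-1$ with $k=xhx\inv$, we have
$$T(ab)=T\bigl((1-h)\widehat{k}(1-xkx\inv)\widehat{k}\bigr)\ge T(\widehat{k}\,\widehat{k})=d,$$
because neither $h$ nor $xkx\inv$ lies in $\GEN{k}$. In both cases left multiplication by $ab$ on $\C G$ has trace
$|G|\,T(ab)\ge d|G|$. Its rank is at most that of $\widehat{h}$, which is $|G|/d$. So $ab$ has an eigenvalue of modulus
at least $d^2\ge 4$, and $(1+a,1+b)$ is a free pair by Theorem~\ref{Criterion}.
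\end{proof}

\section{Examples and questions}

\begin{example}
Let $G=\GEN{a,x \mid a^{11}=x^5=1,\ a^x=a^3}$, of order $55$. In the proof of Theorem~\ref{Explicit} we get
$(\zeta_0,\dots,\zeta_4)=(\xi,\xi^3,\xi^9,\xi^5,\xi^4)$, with $\xi$ of order $11$. The five real parts are distinct, so
$W=V$, $W_0=0$, and the $c_j$ are the differences $\zeta_i-\zeta_{i+1}$. The pair $(u_{2,110s}(a),\beta_{a,x})$ is free
for all large $s$.
\end{example}

\begin{remark}
Neither of the arithmetic hypotheses of Theorem~\ref{Explicit} can simply be dropped. In a group of exponent $3$ every
Bass cyclic unit has finite order. In a dihedral group every Bass cyclic unit has a central power, as noted in
\cite{GGR}, and so it belongs to no free pair.
\end{remark}

Theorem~\ref{Explicit} takes no power of the bicyclic unit, but it still needs $m$ to be large.

\begin{question}
Under the hypotheses of Theorem~\ref{Explicit}, is $(u_{2,m}(a),\beta_{a,x})$ already a free pair for $m=d\phi(d)$?
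\end{question}

\end{document}
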